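# Sharp Minimax Rates for Nonparametric Estimation of Phase-Space Representations of Continuous Variable Quantum States

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlov and Markovich [1] estimate kernel transforms of the tomographic characteristic function from $T$ homodyne samples with uniform pointwise mean squared error $O((\log T)^8/T)$, assuming analyticity and exponential decay. For the Wigner function, the best earlier homodyne rate is $(\log T)^3/T$. We determine the optimal rates. A controlled parity gate followed by heterodyne detection gives an unbiased Wigner estimator with error at most $10r^2/T$ on the disc of radius $r\ge1$, for every state. This removes all logarithms and all assumptions. A second fixed measurement estimates every bounded observable at the rate $1/T$ under a condition slightly stronger than finite energy. A non-Gaussian operation is necessary for these results. For adaptively chosen Gaussian measurements, which may act jointly on any number of copies, the minimax Wigner rate is $(\log T)^3/T$ under the hypotheses of [1], and $T^{-4\beta/(4\beta+3)}$ if only the $\beta$-th photon-number moment is bounded. For the family of all bounded kernels, the optimal rate is $(\log T)^3/T$ with these measurements and $(\log T)^2/T$ with arbitrary ones.

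## 1. Introduction

Kernel Quantum State Estimation (KQSE) [1,2] reconstructs properties of a continuous variable state $\boldsymbol\rho$ from its characteristic function (CF) $\phi(\xi)=\operatorname{tr}[\boldsymbol\rho\,e^{i(\mu\boldsymbol q+\nu\boldsymbol p)}]$, where $\xi=(\mu,\nu)$. Its targets have the form

$$
\Theta(z)=\int_{\mathbb R^2}\phi(\xi)\,\mathcal K(z;\xi)\,d\xi . \tag{1}
$$

The kernel $(2\pi)^{-2}e^{-i\xi\cdot z}$ gives the Wigner function $W$. Other bounded kernels give the Husimi function, photon-number tomograms and overlaps with reference states.

The main theorem of [1] bounds the mean squared error (MSE) uniformly in $z$ by $\widetilde O(1/T)$. It requires a bounded kernel, an exponential envelope for $\phi\mathcal K$, and analyticity of $\phi\mathcal K$ in a strip. Its proof gives $(\log n)^4/n$ from $T\asymp n(\log n)^4$ copies, which is $(\log T)^8/T$. It has no lower bound, and it leaves heavy-tailed photon statistics open.

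We ask which of the logarithms and assumptions are necessary. The answer depends on the measurement, and Theorem 4.1 gives the following minimax orders. In each case, one data set must serve all points $z$ of a bounded window, or all kernels.

| Target | States | Gaussian measurements (class $\mathsf G$) | All measurements |
|---|---|---|---|
| All bounded kernels | analytic CF, as in [1] | $(\log T)^3/T$ | $(\log T)^2/T$ |
| Wigner function | analytic CF, as in [1] | $(\log T)^3/T$ | $1/T$ |
| Wigner function | bounded $\beta$-th photon-number moment | $T^{-4\beta/(4\beta+3)}$ | $1/T$ |
| Wigner function | all states | $1$ | $1/T$ |

Ordinary homodyne detection attains the Gaussian column, so this column settles the order of the error in the measurement model of [1]. Nonadaptive single-copy measurements attain the last column.

### 1.1. Related approaches to phase-space function estimation

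The closest work is that of Guţă and Artiles [3], which builds on Cavalier [4]. They obtained the pointwise rate $(\log T)^3/T$, with its sharp constant, for Wigner functions with exponentially decaying CF. That homodyne upper rate for $W$ is therefore theirs. Their lower bound assumes uniformly random phases and uses states of infinite energy, which violate the analyticity hypothesis of [1]. Our lower bound holds inside the analytic class and allows adaptive and entangled Gaussian measurements. Inefficient homodyne detectors are treated in [5,6].

Displaced parity measures $W$ at one preassigned point [7,8]. To cover a window, the shots must be divided among grid points whose spacing depends on the state and on the accuracy. Sharp copy counts for such readouts on a one-parameter family were recently found in [9]. Our parity protocol also measures the oscillator after the parity test. The general idea of using the system register of a Hadamard test appears, for qubits, in Faehrmann, Eisert and Kueng [10].

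Continuous variable classical shadows [11,12] give guarantees through a Fock cutoff. Innocenti et al. [13] show that the unbiased homodyne estimator of $W(z)$ is singular. Our second non-Gaussian measurement combines the Hilbert–Schmidt variance bound of Huang, Kueng and Preskill [14] with a random photon-number threshold. In finite dimension and at high precision, entangled measurements are known to estimate all bounded observables at a dimension-free rate [15].

Lower bounds for Gaussian measurements are commonly proved by giving the observer samples from a nonnegative Wigner function [16,17,18]. For our test states this reduction yields only $(\log T)^2/T$. We recover the missing logarithm from the uncertainty principle. To our knowledge, the upper bounds in the last column, the lower bounds in the first row, the Gaussian lower bound in the second row and the rate $T^{-4\beta/(4\beta+3)}$ are new.

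Section 2 defines the state classes and protocols. Section 3 constructs three estimators and bounds their variances. Section 4 treats the truncation error, proves the lower bounds and derives the rates. Section 5 concludes.

## 2. Tomographic Characteristic Function, State Classes and Measurements

Let $\boldsymbol R=(\boldsymbol q,\boldsymbol p)$ with $[\boldsymbol q,\boldsymbol p]=i$. Let $\boldsymbol N$ be the number operator and $\boldsymbol\Pi=(-1)^{\boldsymbol N}$ the parity. Write $u\wedge z=u_1z_2-u_2z_1$. The displacement by $z\in\mathbb R^2$ is $\boldsymbol D_z=e^{i\boldsymbol R\wedge z}$, and $|\alpha_z\rangle=\boldsymbol D_z|0\rangle$ is a coherent state. The photon-number tomogram is $\mathsf w_n(z)=\langle n|\boldsymbol D_z^\dagger\boldsymbol\rho\boldsymbol D_z|n\rangle$. Operator and Hilbert–Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. Positive constants $c,C$ may depend on the class parameters and the window, but never on $T$.

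We use the following standard identities [7,19]. First,

$$
W(z)=\frac1\pi\operatorname{tr}[\boldsymbol\rho\boldsymbol D_{2z}\boldsymbol\Pi]=\frac1\pi\sum_n(-1)^n\mathsf w_n(z). \tag{2}
$$

For $h>0$, the smoothed Wigner function is

$$
W_h(z)\equiv\int\phi(\xi)e^{-h|\xi|^2/4-i\xi\cdot z}\frac{d\xi}{(2\pi)^2}
=\frac1\pi\sum_n(-1)^nc_n(h)\mathsf w_n(z),\qquad c_n(h)=\frac{(1-h)^n}{(1+h)^{n+1}}. \tag{3}
$$

The Parseval relations are

$$
\int|\operatorname{tr}[\boldsymbol He^{i\xi\cdot\boldsymbol R}]|^2d\xi=2\pi\|\boldsymbol H\|_2^2,\qquad
\Big\|\int\mathcal K(\xi)e^{i\xi\cdot\boldsymbol R}d\xi\Big\|_2^2=2\pi\int|\mathcal K|^2d\xi. \tag{4}
$$

Finally, the heterodyne outcome $Y\in\mathbb R^2$ satisfies

$$
\mathbb E\,e^{i\xi\cdot Y}=e^{-|\xi|^2/4}\phi(\xi), \tag{5}
$$

and the law of $|Y|$ is the mixture of the chi distributions $\chi_{2n+2}$ with weights $\langle n|\boldsymbol\rho|n\rangle$.

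**Definition 2.1.** For $b,\beta>0$ and $L>1$, let

$$
\mathcal S(b,L)=\{\boldsymbol\rho:\operatorname{tr}[\boldsymbol\rho\,e^{b\sqrt{\boldsymbol N}}]\le L\},\qquad
\mathcal M(\beta,L)=\{\boldsymbol\rho:\operatorname{tr}[\boldsymbol\rho(\boldsymbol N+1)^\beta]\le L\}.
$$

The class of all states is denoted by $\mathcal A$.

For the Wigner kernel on a bounded window, the tail and analyticity hypotheses of [1] hold exactly on the union of the classes $\mathcal S(b,L)$, and uniformly on each class. This is the content of the next lemma.

**Lemma 2.1.** *If $\boldsymbol\rho\in\mathcal S(b,L)$, then $|\phi(\xi)|\le Ce^{-b|\xi|/8}$. Moreover, $\phi$ extends analytically, with $|\phi(\xi+i\sigma)|\le Ce^{-b|\xi|/16}$ for $|\sigma|\le b/10$. Conversely, a state whose CF is analytic near the origin belongs to some $\mathcal S(b,L)$.*

*Proof.* The mean of $\chi_{2n+2}$ lies between $\sqrt{2n+1}$ and $\sqrt{2n+2}$. For $a>0$, Jensen's inequality and Gaussian concentration give

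$$
e^{a\sqrt n}\le\mathbb E\,e^{a\chi_{2n+2}}\le e^{a\sqrt{2n+2}+a^2/2}. \tag{6}
$$

Hence $\mathbb Ee^{b|Y|/2}\le C$ on $\mathcal S(b,L)$. By (5), each unit component of $Y$ is distributed as the corresponding quadrature $\boldsymbol X$ plus independent centered noise. Jensen's inequality then gives $\operatorname{tr}[\boldsymbol\rho e^{b|\boldsymbol X|/2}]\le C$.

The unitary $e^{i\xi\cdot\boldsymbol R}$ shifts a suitable unit quadrature $\boldsymbol X$ by $|\xi|$. The projection $\boldsymbol P=1\{|\boldsymbol X|<|\xi|/2\}$ therefore satisfies $\boldsymbol Pe^{i\xi\cdot\boldsymbol R}\boldsymbol P=0$. By the Cauchy–Schwarz and Markov inequalities,

$$
|\phi(\xi)|\le2\operatorname{tr}[\boldsymbol\rho(1-\boldsymbol P)]^{1/2}\le Ce^{-b|\xi|/8}.
$$

The same argument applies to the reflection $\boldsymbol D_{2z}\boldsymbol\Pi$, with $\boldsymbol X=z\cdot\boldsymbol R/|z|$ and $\boldsymbol P=1\{|\boldsymbol X|<|z|\}$. It gives $|W(z)|\le Ce^{-b|z|/4}$. Thus $\phi$ is analytic and bounded for $|\operatorname{Im}\xi|\le b/5$.

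Now let $|\sigma|\le b/10$. The function $w\mapsto e^{-w^2}\phi(\xi+2w\sigma)$ is bounded by $C$ on $0\le\operatorname{Im}w\le1$, and by $Ce^{-b|\xi|/8}$ on the real axis. The three-lines theorem at $w=i/2$ gives the strip estimate.

Conversely, if $\phi$ is analytic near $0$, so are the CFs of both components of $Y$. A random variable with such a CF has a finite exponential moment [20, Ch. 7]. The left inequality in (6) completes the proof. ∎

A Gaussian measurement on $n$ copies consists of Gaussian ancillas, a Gaussian unitary and homodyne detection. Suppose the input has a nonnegative Wigner function. Let $x\in\mathbb R^{2n}$ be $\sqrt2$ times a sample from it, so that the vacuum gives $x\sim\mathcal N(0,I)$. Up to a known shift, the outcome is distributed as

$$
y=Ax+\varepsilon,\qquad\varepsilon\sim\mathcal N(0,\Sigma)\text{ independent of }x,\qquad\Sigma+iA\Omega A^\top\ge0, \tag{7}
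$$

where $\Omega$ is the symplectic form. To see the last condition, write $\varepsilon=A'x'$, where the ancilla covariance satisfies $\Sigma'-i\Omega\ge0$. The measured quadratures commute, so $A\Omega A^\top=-A'\Omega A'^\top$. Hence $\Sigma+iA\Omega A^\top=A'(\Sigma'-i\Omega)A'^\top\ge0$.

**Definition 2.2.** We consider three classes of protocols on $T$ copies, $\mathsf G\subset\mathsf G^+\subset\mathsf{All}$.

- In $\mathsf G$, the copies are consumed in batches, each by an arbitrary joint Gaussian measurement. Batch sizes and measurements may depend on earlier outcomes and on independent randomness. A single batch of size $T$ is allowed.
- In $\mathsf G^+$, whenever $W\ge0$, the outcome can be generated from $T$ independent samples of $W$ by a state-independent Markov kernel. This includes Gaussian circuits with quantum memory and feed-forward [16].
- The class $\mathsf{All}$ contains every measurement on $\boldsymbol\rho^{\otimes T}$.

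Fix a radius $r\ge1$. For a protocol class $\mathsf P$ and a state class $\mathcal C$, define

$$
\mathcal R^W_T(\mathsf P,\mathcal C)=\inf\ \sup_{\boldsymbol\rho\in\mathcal C}\ \sup_{|z|\le r}\mathbb E|\widehat W(z)-W(z)|^2 .
$$

The infimum runs over protocols in $\mathsf P$ and over estimators. The risk $\mathcal R^{\mathcal K}_T$ is defined in the same way for the target $\int\phi\mathcal K\,d\xi$, with the inner supremum over all measurable kernels with $|\mathcal K|\le1$. Only the classical post-processing may depend on $z$ or $\mathcal K$.

## 3. Kernel Estimators and Their Variance

Each estimator below is the average of $T$ independent copies of a single-shot statistic $Z$. Its variance is therefore at most $\mathbb E|Z|^2/T$.

### 3.1. Homodyne estimator

Draw $\theta$ uniformly from $[0,\pi)$, put $e_\theta=(\cos\theta,\sin\theta)$, and measure $\boldsymbol X_\theta=e_\theta\cdot\boldsymbol R$ with outcome $X$. For $\mathcal K\in L^1(\mathbb R^2)$, the filtered back-projection statistic is

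$$
Z=\pi F_\theta(X),\qquad F_\theta(x)=\int_{\mathbb R}|t|\,\mathcal K(te_\theta)e^{itx}dt .
$$

One shot serves a whole line of frequencies. There is no grid of settings, and hence no discretization error. The statistic is classical [3,4]. What we need is a variance bound that does not depend on the state.

**Theorem 3.1.** *For every state, $\mathbb EZ=\int\phi\mathcal K\,d\xi$ and*

$$
\mathbb E|Z|^2\le50\|\mathcal K\|_*^2,\qquad\|\mathcal K\|_*^2\equiv\sup_\theta\int_{\mathbb R}t^2|\mathcal K(te_\theta)|^2dt .
$$

*Proof.* The mean follows from Fubini's theorem in polar coordinates. For the second moment, we use the duality argument behind the Strichartz estimates [21].

Put $\boldsymbol F_\theta=F_\theta(\boldsymbol X_\theta)$. Plancherel's theorem gives $\int|F_\theta|^2dx\le2\pi\|\mathcal K\|_*^2$. The spectral representations of $\boldsymbol X_\theta$ and $\boldsymbol X_{\theta'}$ are related by a fractional Fourier transform, whose kernel has constant modulus $(2\pi|\sin(\theta-\theta')|)^{-1/2}$. Thus

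$$
\|\boldsymbol F_\theta\boldsymbol F_{\theta'}^\dagger\|\le\|\boldsymbol F_\theta\boldsymbol F_{\theta'}^\dagger\|_2\le\frac{2\pi\|\mathcal K\|_*^2}{\sqrt{2\pi|\sin(\theta-\theta')|}} .
$$

Since $\sin t\ge2t/\pi$ on $[0,\pi/2]$, we have $\int_0^\pi(2\pi\sin t)^{-1/2}dt\le\sqrt{2\pi}$. For a bounded measurable family of vectors $\psi_\theta$, expanding the square and applying Schur's test gives

$$
\Big\|\int_0^\pi\boldsymbol F_\theta^\dagger\psi_\theta\,d\theta\Big\|^2\le(2\pi)^{3/2}\|\mathcal K\|_*^2\int_0^\pi\|\psi_\theta\|^2d\theta .
$$

By duality, $\int_0^\pi\boldsymbol F_\theta^\dagger\boldsymbol F_\theta\,d\theta\le(2\pi)^{3/2}\|\mathcal K\|_*^2$. Finally, $\mathbb E|Z|^2=\pi\int_0^\pi\operatorname{tr}[\boldsymbol\rho\boldsymbol F_\theta^\dagger\boldsymbol F_\theta]\,d\theta$ and $\pi(2\pi)^{3/2}<50$. ∎

### 3.2. Parity–heterodyne estimator

By (2), $W(z)$ is proportional to the CF of the operator $\boldsymbol\Pi\boldsymbol\rho$ at a frequency of size $2|z|$. However fine the fringes of $W$ are, a bounded window involves only bounded frequencies of $\boldsymbol\Pi\boldsymbol\rho$. Heterodyne detection estimates all of these at once. One shot has three steps.

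1. Draw $U\in\mathbb R^2$ with density $g(u)=r^2/[\pi(r^2+|u|^2)^2]$, and displace the state by $-U$.
2. Apply $\boldsymbol\Pi$ controlled by a qubit in the state $|+\rangle$. Measure the qubit in the Pauli $X$ or $Y$ basis, chosen with equal probability. The outcome $\omega\in\{\pm1,\pm i\}$ has Kraus operator $\boldsymbol E_\omega=(1+\omega\boldsymbol\Pi)/\sqrt8$.
3. Measure the oscillator by heterodyne detection, with outcome $Y$.

The statistic is

$$
Z(z)=\frac4{\pi^2}\,\frac{e^{-|z-U|^2}}{g(U)}\operatorname{Re}\!\big[\bar\omega\,e^{2iY\wedge(z-U)}\big].
$$

**Theorem 3.2.** *For every state and every $z\in\mathbb R^2$,*

$$
\mathbb EZ(z)=W(z),\qquad\mathbb EZ(z)^2\le\frac52\,\frac{(r^2+|z|^2)^2}{r^2}.
$$

*In particular, the MSE is at most $10r^2/T$ on the disc $|z|\le r$.*

*Proof.* Let $\boldsymbol\rho_U=\boldsymbol D_U^\dagger\boldsymbol\rho\boldsymbol D_U$ and $v=z-U$. Since $\sum_\omega\bar\omega=\sum_\omega\bar\omega^2=0$,

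$$
\sum_\omega\bar\omega\,\boldsymbol E_\omega\boldsymbol\rho_U\boldsymbol E_\omega^\dagger=\tfrac12\boldsymbol\Pi\boldsymbol\rho_U .
$$

Apply (5) to each unnormalized post-measurement state, and then use (2):

$$
\mathbb E\big[\bar\omega e^{2iY\wedge v}\,\big|\,U\big]=\tfrac12e^{-|v|^2}\operatorname{tr}[\boldsymbol D_{2v}\boldsymbol\Pi\boldsymbol\rho_U]=\tfrac\pi2e^{-|v|^2}W(z).
$$

As $\int e^{-2|v|^2}dv=\pi/2$, the statistic is unbiased. Put $a=r^2+|z|^2$, so that $a\ge1+|z|^2$. Evaluating a Gaussian fourth moment gives

$$
\mathbb EZ(z)^2\le\frac{16}{\pi^4}\int\frac{e^{-2|z-u|^2}}{g(u)}du=\frac8{\pi^2r^2}\Big[(a+\tfrac12)^2+|z|^2+\tfrac14\Big]\le\frac{24a^2}{\pi^2r^2}.
$$

The claim follows from $24/\pi^2<5/2$. ∎

The same data estimate $\int W\,d\sigma$ for every complex measure $\sigma$ with $\int(1+|z|^2)\,d|\sigma|<\infty$. By Minkowski's inequality, the unbiased statistic $\int Z\,d\sigma$ has second moment at most $\frac5{2r^2}\big(\int(r^2+|z|^2)\,d|\sigma|\big)^2$. The functions $W_h$, the Husimi function and each photon-number tomogram are convolutions of $W$ with Schwartz functions. They are therefore estimated at the rate $1/T$ on the window, for every state.

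### 3.3. Threshold estimator

The third measurement covers general kernels and unbounded windows. Let $\zeta=(\zeta_n)_{n\ge0}$ be independent standard complex Gaussian variables, with law $\Gamma$. The map $\boldsymbol V|n\rangle=\bar\zeta_n$ is an isometry into $L^2(\Gamma)$. Hence $E\mapsto\boldsymbol V^\dagger1_E\boldsymbol V$ is a measurement with outcome $\zeta$.

For a Hilbert–Schmidt operator $\boldsymbol O$, put

$$
S_{\boldsymbol O}(\zeta)=\sum_{m,n}\langle m|\boldsymbol O|n\rangle(\bar\zeta_m\zeta_n-\delta_{mn}).
$$

This series lies in the second Gaussian chaos, so it converges in $L^p(\Gamma)$ for every finite $p$. Wick's formula gives

$$
\mathbb E_\Gamma S_{\boldsymbol A}=0,\qquad\mathbb E_\Gamma S_{\boldsymbol A}S_{\boldsymbol B}=\operatorname{tr}[\boldsymbol{AB}],\qquad\mathbb E_\Gamma S_{\boldsymbol A}S_{\boldsymbol B}S_{\boldsymbol C}=\operatorname{tr}[\boldsymbol{ABC}+\boldsymbol{ACB}].
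$$

An unnormalized state $\boldsymbol\sigma$ has outcome density $\operatorname{tr}\boldsymbol\sigma+S_{\boldsymbol\sigma}$ with respect to $\Gamma$. Since $\overline{S_{\boldsymbol O}}=S_{\boldsymbol O^\dagger}$, we obtain an infinite-dimensional form of the bound in [14]:

$$
\mathbb E_\Gamma[(\operatorname{tr}\boldsymbol\sigma+S_{\boldsymbol\sigma})S_{\boldsymbol O}]=\operatorname{tr}[\boldsymbol{\sigma O}],\qquad
\mathbb E_\Gamma[(\operatorname{tr}\boldsymbol\sigma+S_{\boldsymbol\sigma})|S_{\boldsymbol O}|^2]\le3\|\boldsymbol O\|_2^2\operatorname{tr}\boldsymbol\sigma . \tag{8}
$$

In one shot, draw $J=j\ge0$ with probability $\pi_j=1/[(j+1)(j+2)]$. Perform the two-outcome projective test $\boldsymbol P_j=1\{\boldsymbol N+1\ge2^j\}$, and measure $\zeta$ if the test succeeds. With $\boldsymbol O_j=\boldsymbol P_j\boldsymbol O\boldsymbol P_j-\boldsymbol P_{j+1}\boldsymbol O\boldsymbol P_{j+1}$, define

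$$
Z'=2\cdot1\{J=0\}\,S_{\boldsymbol O}(\zeta),\qquad Z''=\pi_J^{-1}\,1\{\text{success}\}\,S_{\boldsymbol O_J}(\zeta).
$$

**Theorem 3.3.** *(a) For every state and every Hilbert–Schmidt operator $\boldsymbol O$,*

$$
\mathbb EZ'=\operatorname{tr}[\boldsymbol{\rho O}],\qquad\mathbb E|Z'|^2\le6\|\boldsymbol O\|_2^2 .
$$

*(b) If $\mathcal E=\operatorname{tr}[\boldsymbol\rho(\boldsymbol N+1)\log_2^2(4\boldsymbol N+4)]$ is finite, then for every bounded operator $\boldsymbol O$,*

$$
\mathbb EZ''=\operatorname{tr}[\boldsymbol{\rho O}],\qquad\mathbb E|Z''|^2\le12\,\mathcal E\,\|\boldsymbol O\|^2 .
$$

*Proof.* Part (a) follows from (8), because $\boldsymbol P_0=1$ and $\pi_0=1/2$.

For (b), the projection $\boldsymbol\Delta_j=\boldsymbol P_j-\boldsymbol P_{j+1}$ has rank $2^j$, and $\boldsymbol O_j=\boldsymbol\Delta_j\boldsymbol O\boldsymbol P_j+\boldsymbol P_{j+1}\boldsymbol O\boldsymbol\Delta_j$. The two terms are orthogonal in the Hilbert–Schmidt inner product, so $\|\boldsymbol O_j\|_2^2\le2^{j+1}\|\boldsymbol O\|^2$. Applying (8) with $\boldsymbol\sigma=\boldsymbol P_j\boldsymbol\rho\boldsymbol P_j$ gives

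$$
\mathbb E|Z''|^2\le3\|\boldsymbol O\|^2\sum_n\langle n|\boldsymbol\rho|n\rangle\sum_{j:\,2^j\le n+1}(j+2)^2\,2^{j+1}\le12\,\mathcal E\,\|\boldsymbol O\|^2 .
$$

The mean is $\sum_j\operatorname{tr}[\boldsymbol\rho\boldsymbol O_j]$. This sum telescopes to $\operatorname{tr}[\boldsymbol{\rho O}]$, because $\operatorname{tr}[\boldsymbol\rho\boldsymbol P_j]\to0$. ∎

By (2), the Wigner function is thus estimated with MSE at most $12\mathcal E/(\pi^2T)$ on the whole plane. The bound $12\mathcal E/T$ holds for $\mathsf w_n(z)$, uniformly in $n$ and $z$, and for the overlap with any reference state.

## 4. Main Results

We first control the bias of the regularized estimators. We then prove the lower bounds and combine the results.

All lower bounds use Le Cam's two-point method [22] in the following form. Suppose two states give outcome laws within total variation distance $1/2$, and their target values differ by $\Delta$. For any value of the estimator, the two squared errors sum to at least $|\Delta|^2/2$. Integrating against the minimum of the two laws shows that, for one of the states,

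$$
\mathrm{MSE}\ge|\Delta|^2/8 . \tag{9}
$$

### 4.1. Truncation error

Suppose $|\phi\mathcal K|\le C_0e^{-\tau|\xi|}$, which follows from the envelope condition of [1] with $\tau=\min(\tau_\mu,\tau_\nu)$. Restricting (1) to $|\xi|\le\Lambda=\tau^{-1}\log T$ creates a bias of at most

$$
2\pi C_0\int_\Lambda^\infty te^{-\tau t}dt=\frac{2\pi C_0(1+\log T)}{\tau^2T}. \tag{10}
$$

A state in $\mathcal M(\beta,L)$ need not have an integrable CF. In that case we define $W$ by (2) and estimate the bias in the photon-number representation.

**Lemma 4.1.** *Let $m=\lceil\beta\rceil$, $0<h\le1/m$, and*

$$
\mathcal K_h(z;\xi)=(2\pi)^{-2}e^{-i\xi\cdot z}\big[1-(1-e^{-h|\xi|^2/4})^m\big].
$$

*Then $\|\mathcal K_h\|_*^2\le Ch^{-3/2}$. For $\boldsymbol\rho\in\mathcal M(\beta,L)$ and $|z|\le r$, one has $|W(z)-\int\phi\mathcal K_h\,d\xi|\le Ch^\beta$.*

*Proof.* The first bound follows from $|\mathcal K_h|\le me^{-h|\xi|^2/4}$. By (2), (3) and the binomial theorem,

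$$
W(z)-\int\phi\mathcal K_h\,d\xi=\frac1\pi\sum_n(-1)^n\mathsf w_n(z)\sum_{j=0}^m(-1)^j\binom mjc_n(jh).
$$

On $[0,1]$ we have $|c_n|\le1$, and Leibniz's rule gives $|c_n^{(m)}|\le C(n+1)^m$. The inner sum is an $m$-th finite difference. Its modulus is therefore at most

$$
C\min\{1,[h(n+1)]^m\}\le C[h(n+1)]^\beta .
$$

The heterodyne outcome of the displaced state is $Y-z$, and $\mathbb E\chi_{2n+2}^{2\beta}\asymp(n+1)^\beta$. Hence

$$
\sum_n(n+1)^\beta\mathsf w_n(z)\le C\,\mathbb E|Y-z|^{2\beta}\le C(L+r^{2\beta}).\qquad∎
$$

### 4.2. Information carried by Gaussian measurements

Our test states are mixtures of the vacuum with even and odd cat states. The interference fringes of the cats add up to a peak of width $1/\Lambda$ at the origin.

Let $\Lambda\ge4$, and let $\gamma$ be the standard Gaussian density on $\mathbb R^2$. Put $k=k'+k''$, where $k'$ and $k''$ are independent and uniform on the disc of radius $\Lambda/2$. The density of $k$ is rotation invariant, supported in $|k|\le\Lambda$, and bounded by $4/(\pi\Lambda^2)$. Define

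$$
f(x)=\mathbb E\cos(k\cdot x)=[\mathbb E\cos(k'\cdot x)]^2\in[0,1],\qquad
\bar f=\int f\gamma\,dx=\mathbb Ee^{-|k|^2/2}\le\frac8{\Lambda^2}\le\frac12,
$$

and let $s=f-\bar f$.

Put $u=k/\sqrt2$ and $|c_u^\pm\rangle=|\alpha_u\rangle\pm|\alpha_{-u}\rangle$, so that $\|c_u^\pm\|^2=2(1\pm e^{-|u|^2})$. For $0\le t\le\eta\le1/4$, set $a_t=1-\eta-t\bar f\ge1/2$ and

$$
\boldsymbol\rho_t=a_t|0\rangle\langle0|+\mathbb E\Big[\frac{\eta+t}4|c_u^+\rangle\langle c_u^+|+\frac{\eta-t}4|c_u^-\rangle\langle c_u^-|\Big].
$$

This operator is positive and has unit trace. By (2), the Wigner function of $|\alpha_u\rangle\langle\alpha_{-u}|$ is $\pi^{-1}e^{-|z|^2-2iu\wedge z}$. In the variable $x=\sqrt2z$, the Wigner function of $\boldsymbol\rho_t$ is therefore the probability density

$$
p_t(x)=a_t\gamma(x)+\eta\,\mathbb E\gamma(x-k)+tf(x)\gamma(x),\qquad\partial_tp_t=s\gamma . \tag{11}
$$

In particular,

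$$
W_{\boldsymbol\rho_\eta}(0)-W_{\boldsymbol\rho_0}(0)=\frac{\eta(1-\bar f)}\pi\ge\frac\eta{2\pi}. \tag{12}
$$

The photon number of $|\alpha_u\rangle$ is Poisson with mean $|u|^2/2\le\Lambda^2/4$. For $\Lambda\ge b$, the inequality $\sqrt n\le n/\Lambda+\Lambda/4$ gives

$$
\langle\alpha_u|e^{b\sqrt{\boldsymbol N}}|\alpha_u\rangle\le\exp\Big[\frac{b\Lambda}4+\frac{\Lambda^2}4(e^{b/\Lambda}-1)\Big]\le e^{b\Lambda}. \tag{13}
$$

Since $\boldsymbol\rho_t\le|0\rangle\langle0|+2\eta\,\mathbb E|\alpha_u\rangle\langle\alpha_u|$, we obtain

$$
\operatorname{tr}[\boldsymbol\rho_te^{b\sqrt{\boldsymbol N}}]\le1+2\eta e^{b\Lambda}\quad(\Lambda\ge b),\qquad
\operatorname{tr}[\boldsymbol\rho_t(\boldsymbol N+1)^\beta]\le1+C\eta\Lambda^{2\beta}. \tag{14}
$$

The next lemma is a form of the Arthurs–Kelly uncertainty relation [23]. It says that a joint Gaussian measurement explains at most half of the vacuum fluctuations of each mode.

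**Lemma 4.2.** *Let $x\sim\mathcal N(0,I_{2n})$, let $y$ satisfy (7), and put $M=\operatorname{Cov}(\mathbb E[x|y])$. Then every $2\times2$ diagonal block satisfies $\operatorname{tr}M_{ii}\le1$.*

*Proof.* Write $\mathbb E[x|y]=By$. Then $BA=\operatorname{Cov}(By,x)=M$, and hence $M=M^2+B\Sigma B^\top$. The matrix $P=(I-i\Omega)/2$ is an orthogonal projection. By (7),

$$
0\le B(\Sigma+iA\Omega A^\top)B^\top=M-M^2+iM\Omega M=M-2MPM .
$$

Let $v$ be the unit vector $(1,\pm i)/\sqrt2$ on the given mode, with the sign chosen so that $Pv=v$. Then $v^\dagger Mv\ge2\|PMv\|^2\ge2(v^\dagger Mv)^2$. Since $v^\dagger Mv=\frac12\operatorname{tr}M_{ii}$, the claim follows. ∎

**Lemma 4.3.** *Let $x,x'\sim\mathcal N(0,I_2)$ be jointly Gaussian with cross-covariance $B$, and put $\Psi(B)=\mathbb E[s(x)s(x')]$. With an absolute constant $C$:*

1. *If $\|B\|\le1/2$, then $\Psi(B)\le C\Lambda^{-4}\|B\|_2^2$.*
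2. *If $0\le B\le I$, then $\Psi(B)\le C\Lambda^{-2}$.*
3. *If $0\le B\le I$ and $\operatorname{tr}B\le3/2$, then $\Psi(B)\le C\Lambda^{-3}$.*

*Proof.* Let $l$ be an independent copy of $k$. Gaussian integration gives

$$
\Psi(B)=\mathbb E\big[e^{-(|k|^2+|l|^2)/2}\big(\cosh(k^\top Bl)-1\big)\big].
$$

The integrand is nonnegative, and the density of $(k,l)$ is at most $C\Lambda^{-4}$. If $\|B\|\le1/2$, integration over all of $\mathbb R^4$ yields

$$
\Psi(B)\le C\Lambda^{-4}\big[\det(I-BB^\top)^{-1/2}-1\big].
$$

This proves claim 1, because $\det(I-BB^\top)\ge1-\|B\|_2^2\ge1/2$.

For the other claims, rotation invariance lets us take $B=\operatorname{diag}(\lambda_1,\lambda_2)$ with $0\le\lambda_2\le\lambda_1\le1$. Drop the term $-1$, use the symmetry $l\mapsto-l$, and integrate over $k\in[-\Lambda,\Lambda]^2$ and $l\in\mathbb R^2$. This gives

$$
\Psi(B)\le C\Lambda^{-4}\prod_{j=1}^2\int_{-\Lambda}^\Lambda e^{-(1-\lambda_j^2)a^2/2}\,da .
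$$

Each integral is at most $2\Lambda$, which proves claim 2. If $\operatorname{tr}B\le3/2$, then $\lambda_2\le3/4$ and the second integral is bounded by an absolute constant. This proves claim 3. ∎

**Lemma 4.4.** *Let $\mathcal I(t)$ be the Fisher information about $t\in(0,\eta)$ in the outcome of a protocol applied to $\boldsymbol\rho_t^{\otimes T}$. There is an absolute constant $C_1$ such that*

$$
\mathcal I(t)\le C_1T\Lambda^{-3}\ \text{ in }\mathsf G,\qquad\mathcal I(t)\le C_1T\Lambda^{-2}\ \text{ in }\mathsf G^+ .
$$

*Proof.* We have $p_t\ge\gamma/2$ and $|s|\le1$. All likelihood ratios below are therefore polynomials in the parameter with bounded coefficients, so differentiation under the integral is justified.

For $\mathsf G^+$, data processing and Lemma 4.3 give

$$
\mathcal I(t)\le T\int\frac{s^2\gamma^2}{p_t}\,dx\le2T\,\Psi(I)\le CT\Lambda^{-2}.
$$

For $\mathsf G$, first consider one batch of $n$ copies and a fixed measurement (7).

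*Reduction to a Gaussian input.* Fix $t$ and write

$$
p_{t+\delta}=a_t\cdot\gamma\,(1+\delta s/a_t)+\eta\cdot\mathbb E\gamma(\cdot-k)+t\bar f\cdot(f\gamma/\bar f).
$$

For small $\delta$, this is a mixture of three probability densities whose weights do not depend on $\delta$. Accordingly, assign each copy a type 1, 2 or 3. Let $S_1$ and $S_3$ be the sets of copies of types 1 and 3.

Reveal to the observer all the types, the center $k$ of each type 2 copy, and the point $x_i$ of each type 3 copy. This can only increase the Fisher information at $\delta=0$. The law of the revealed data does not depend on $\delta$.

After the known contributions are subtracted from $y$, the remaining inputs are standard Gaussian at $\delta=0$. Given the types, the score therefore has the same law as

$$
a_t^{-1}\,\mathbb E\Big[\sum_{i\in S_1}s(x_i)\,\Big|\,y,x_{S_3}\Big],\qquad x\sim\mathcal N(0,I_{2n}),\quad y=Ax+\varepsilon .
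$$

Let $x'$ be a conditionally independent copy of $x$ given $(y,x_{S_3})$. The pair $(x,x')$ is jointly Gaussian with cross-covariance $M'=\operatorname{Cov}(\mathbb E[x|y,x_{S_3}])$. The second moment of the score, given the types, is thus

$$
a_t^{-2}\sum_{i,j\in S_1}\Psi(M'_{ij}). \tag{15}
$$

*Off-diagonal terms.* Since $0\le M'\le I$, we have $\|M'_{ij}\|\le\|M'-I/2\|\le1/2$ for $i\ne j$, and $\sum_{i,j}\|M'_{ij}\|_2^2\le2n$. By Lemma 4.3, these terms contribute at most $Cn\Lambda^{-4}$ to (15).

*Diagonal terms.* Let $M$ be as in Lemma 4.2. The difference $M'-M$ is the covariance of $\mathbb E[x|y,x_{S_3}]-\mathbb E[x|y]$, which is a linear function of $x_{S_3}-\mathbb E[x_{S_3}|y]$. Hence $M'-M$ is positive semidefinite, with rank at most $2|S_3|$ and norm at most $1$. Its trace is at most $2|S_3|$.

By Lemma 4.2, at most $4|S_3|$ indices can then have $\operatorname{tr}M'_{ii}>3/2$. By Lemma 4.3, the diagonal terms contribute at most $C(n\Lambda^{-3}+|S_3|\Lambda^{-2})$.

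Since $\mathbb E|S_3|=nt\bar f\le2n\Lambda^{-2}$, the batch carries information at most $C_1n\Lambda^{-3}$.

*Adaptive choice of batches.* Given the past, the next batch consists of fresh copies, and its size and measurement are fixed. The conditional scores are martingale differences, so their second moments add. The batch sizes sum to at most $T$, which completes the proof. ∎

Let $d=3$ for $\mathsf G$ and $d=2$ for $\mathsf G^+$. For any event $E$, the Cauchy–Schwarz inequality gives $|\partial_t\Pr_t(E)|\le\frac12\sqrt{\mathcal I(t)}$. If $\eta^2\le\Lambda^d/(C_1T)$, the outcome laws of $\boldsymbol\rho_0$ and $\boldsymbol\rho_\eta$ are therefore within total variation distance $1/2$. By (9) and (12),

$$
\boldsymbol\rho_0,\boldsymbol\rho_\eta\in\mathcal C\ \text{ and }\ \eta^2\le\frac{\Lambda^d}{C_1T}\quad\Longrightarrow\quad\mathcal R_T^W\ge\frac{\eta^2}{32\pi^2}. \tag{16}
$$

### 4.3. Limits for arbitrary measurements

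**Lemma 4.5.** *For all large $T$, one has $\mathcal R^W_T(\mathsf{All},\mathcal C)\ge c/T$ for each class $\mathcal C$ of Definition 2.1, and*

$$
\mathcal R^{\mathcal K}_T(\mathsf{All},\mathcal S(b,L))\ge c\,(\log T)^2/T .
$$

*Proof.* For a unit vector $v\perp|0\rangle$, put $\epsilon=1/(4\sqrt T)$ and $\psi_\pm=\sqrt{1-\epsilon^2}\,|0\rangle\pm\epsilon v$. The trace distance between $T$ copies of these states is

$$
\sqrt{1-(1-2\epsilon^2)^{2T}}\le2\epsilon\sqrt T=\tfrac12 .
$$

Thus (9) applies to every measurement. The two density operators differ by $2\epsilon\sqrt{1-\epsilon^2}\,\boldsymbol H_v$, where $\boldsymbol H_v=|0\rangle\langle v|+|v\rangle\langle0|$.

For the first claim, take $v=|1\rangle$. Both states lie in $\mathcal C$ for large $T$. The Wigner function of $\boldsymbol H_v$ is $\frac{2\sqrt2}\pi z_1e^{-|z|^2}$, which is nonzero at $z=(1,0)$. Hence $|\Delta|\ge c/\sqrt T$.

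For the second claim, let $\Lambda=\log T/(3b)$ and $m=\lfloor\Lambda/2\rfloor$. Consider the vectors

$$
w=\sum_{u\in\{1,\dots,m\}^2}\pm|c_u^-\rangle ,
$$

which are orthogonal to the vacuum. Since $\|c_u^-\|\ge1$, averaging $\|w\|^2$ over the signs shows that some choice has $\|w\|\ge m$. Fix such a choice and set $v=w/\|w\|$. By (13) and the triangle inequality,

$$
\langle\psi_\pm|e^{b\sqrt{\boldsymbol N}}|\psi_\pm\rangle\le1+4\epsilon^2m^2T^{1/3},
$$

which is at most $L$ for large $T$.

Put $\varphi(\xi)=\operatorname{tr}[\boldsymbol H_we^{i\xi\cdot\boldsymbol R}]$. We have $|\langle0|e^{i\xi\cdot\boldsymbol R}|\alpha_u\rangle|=e^{-|\xi-u^\perp|^2/4}$, where $u^\perp$ is $u$ rotated by a quarter turn. Summing over the lattice gives $|\varphi|\le C_2$, with an absolute constant $C_2$.

Choose the kernel $\mathcal K=\bar\varphi/C_2$. By (4), $\int|\varphi|^2d\xi=4\pi\|w\|^2$. The two target values therefore differ by

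$$
\Delta=8\pi\epsilon\sqrt{1-\epsilon^2}\,\|w\|/C_2\ge c\log T/\sqrt T ,
$$

and (9) completes the proof. ∎

### 4.4. Total error convergence rates

The first part of the main theorem strengthens the theorem of [1] under a subset of its hypotheses. The other two parts give the minimax rates.

**Theorem 4.1.** *(a) Suppose $|\mathcal K(z;\xi)|\le\kappa$ and $|\phi(\xi)\mathcal K(z;\xi)|\le C_0e^{-\tau|\xi|}$ for all $\xi$ and all $z$ in a set $\mathcal D$. With the kernel truncated to $|\xi|\le\tau^{-1}\log T$,*

$$
\sup_{z\in\mathcal D}\mathbb E|\widehat\Theta(z)-\Theta(z)|^2\le\frac{4\pi^2C_0^2(1+\log T)^2}{\tau^4T^2}+
\begin{cases}
\dfrac{34\,\kappa^2(\log T)^3}{\tau^3\,T}&\text{for the homodyne estimator},\\[3mm]
\dfrac{12\pi^2\kappa^2(\log T)^2}{\tau^2\,T}&\text{for the threshold estimator }Z'.
\end{cases}
$$

*(b) Fix $b,\beta>0$, $L>1$ and $r\ge1$, and write $\mathcal S=\mathcal S(b,L)$, $\mathcal M=\mathcal M(\beta,L)$. As $T\to\infty$,*

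$$
\begin{aligned}
\mathcal R^{\mathcal K}_T(\mathsf G,\mathcal S)&\asymp(\log T)^3/T,&\qquad\mathcal R^{\mathcal K}_T(\mathsf{All},\mathcal S)&\asymp(\log T)^2/T,\\
\mathcal R^W_T(\mathsf G,\mathcal S)&\asymp(\log T)^3/T,&\mathcal R^W_T(\mathsf{All},\mathcal S)&\asymp1/T,\\
\mathcal R^W_T(\mathsf G,\mathcal M)&\asymp T^{-4\beta/(4\beta+3)},&\mathcal R^W_T(\mathsf{All},\mathcal M)&\asymp1/T,\\
\mathcal R^W_T(\mathsf G,\mathcal A)&\asymp1,&\mathcal R^W_T(\mathsf{All},\mathcal A)&\asymp1/T .
\end{aligned}
$$

*(c) No protocol in $\mathsf G^+$ attains the rate $1/T$ for the Wigner function. For large $T$, its risks on $\mathcal S$, $\mathcal M$ and $\mathcal A$ are at least $c(\log T)^2/T$, $cT^{-2\beta/(2\beta+1)}$ and $c$, respectively.*

*Proof.* For (a), put $\Lambda=\tau^{-1}\log T$. The bias is bounded by (10). The truncated kernel satisfies $\|\mathcal K\|_*^2\le\frac23\kappa^2\Lambda^3$, so Theorem 3.1 gives the homodyne variance. The truncated target is also $\operatorname{tr}[\boldsymbol{\rho O}]$ with $\boldsymbol O=\int_{|\xi|\le\Lambda}\mathcal Ke^{i\xi\cdot\boldsymbol R}d\xi$. By (4), $\|\boldsymbol O\|_2^2\le2\pi^2\kappa^2\Lambda^2$, so Theorem 3.3(a) gives the threshold variance.

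We turn to the upper bounds in (b). Lemma 2.1 and part (a), with $\tau=b/8$, give the three logarithmic rates. Theorem 3.2 gives the three rates $1/T$. On $\mathcal M$, Lemma 4.1 and Theorem 3.1 bound the homodyne MSE by

$$
C\big(h^{2\beta}+h^{-3/2}/T\big),
$$

and we take $h=T^{-2/(4\beta+3)}$. On $\mathcal A$, the estimator $\widehat W=0$ has MSE at most $\pi^{-2}$.

The lower bounds for $\mathsf{All}$ are Lemma 4.5. For $\mathsf G$ and $\mathsf G^+$, we apply (16) with $d=3$ and $d=2$, respectively, and with the following parameters.

- On $\mathcal S$, take $\Lambda=\log T/(3b)$ and $\eta^2=\Lambda^d/(C_1T)$. Then $\eta e^{b\Lambda}\to0$, so (14) places both states in $\mathcal S$ for large $T$. The risk is at least $c(\log T)^d/T$.
- On $\mathcal M$, take $\Lambda=T^{1/(4\beta+d)}$ and $\eta=c_1\Lambda^{-2\beta}$, so that $\eta^2=c_1^2\Lambda^d/T$. For small $c_1$, (14) shows that both conditions in (16) hold. The risk is at least $cT^{-4\beta/(4\beta+d)}$.
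- On $\mathcal A$, take $\eta=1/4$ and $\Lambda$ large enough. The risk is at least $1/(512\pi^2)$ for every $T$.

These bounds concern $W(0)$, which is $(2\pi)^{-2}$ times the transform with kernel $\mathcal K=1$. Hence the first one also bounds $\mathcal R^{\mathcal K}_T(\mathsf G,\mathcal S)$ from below. ∎

## 5. Discussion and Conclusions

Of the eight logarithms in the KQSE bound, five disappear when homodyne shots are shared among frequencies. The analyticity hypothesis disappears with them. The other three cannot be removed by adaptive settings, squeezing, or joint Gaussian measurements of batches. A non-Gaussian measurement removes one more for the worst bounded kernel, and no measurement does better. For the Wigner function on a bounded window, one controlled parity gate per copy removes all three, together with every assumption on the state.

The results also cover the heavy-tailed states left open in [1]. A photon-number distribution with $\Pr(N\ge n)=O(n^{-a})$ belongs to some $\mathcal M(\beta,L)$ for every $\beta<a$. On the moment classes, the advantage of the parity gate is polynomial. With bounded mean energy, the optimal homodyne MSE is of order $T^{-4/7}$. Root mean squared error $\epsilon$ then costs order $\epsilon^{-7/2}$ copies in $\mathsf G$, and order $\epsilon^{-2}$ copies with the gate.

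Several questions remain. For Gaussian circuits that keep a quantum memory across rounds of feed-forward, Theorem 4.1(c) excludes the rate $1/T$, but its bounds on $\mathcal S$ and $\mathcal M$ do not match the homodyne rates. We treated linear functionals of one mode with ideal gates and detectors, and we did not optimize constants. The truncated estimators use the class parameters, although the estimators of Theorems 3.2 and 3.3(b) need no tuning. Finally, the threshold measurement is defined abstractly, and we have not given an efficient implementation.

## References

1. V. Orlov, L. Markovich, Optimal nonparametric estimation of phase-space representations for non-Gaussian continuous variable quantum states, arXiv:2608.22379.
2. L. Markovich et al., Nonparametric learning non-Gaussian quantum states of continuous variable systems, preprint (2025).
3. M. Guţă, L. Artiles, Minimax estimation of the Wigner function in quantum homodyne tomography with ideal detectors, arXiv:math/0611117.
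4. L. Cavalier, Efficient estimation of a density in a problem of tomography, *Ann. Statist.* 28, 630 (2000).
5. C. Butucea, M. Guţă, L. Artiles, Minimax and adaptive estimation of the Wigner function in quantum homodyne tomography with noisy data, arXiv:math/0504058.
6. K. Lounici, K. Meziani, G. Peyré, arXiv:1506.06941.
7. A. Royer, Wigner function as the expectation value of a parity operator, *Phys. Rev. A* 15, 449 (1977).
8. L. G. Lutterbach, L. Davidovich, Method for direct measurement of the Wigner function in cavity QED and ion traps, *Phys. Rev. Lett.* 78, 2547 (1997).
9. J. Xu, Measurement limits and a Segal–Bargmann framework for bosonic state tomography, arXiv:2612.33396.
10. P. K. Faehrmann, J. Eisert, R. Kueng, In the shadow of the Hadamard test, arXiv:2505.15913.
11. S. Gandhari, V. V. Albert, T. Gerrits, J. M. Taylor, M. J. Gullans, Precision bounds on continuous-variable state tomography using classical shadows, arXiv:2211.05149.
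12. S. Becker, N. Datta, L. Lami, C. Rouzé, Classical shadow tomography for continuous variables quantum systems, arXiv:2211.07578.
13. L. Innocenti et al., A general estimation framework for continuous-variable systems, arXiv:2607.19287.
14. H.-Y. Huang, R. Kueng, J. Preskill, Predicting many properties of a quantum system from very few measurements, *Nat. Phys.* 16, 1050 (2020).
15. Sitan Chen, J. Li, A. Liu, Optimal high-precision shadow estimation, arXiv:2407.13874.
16. A. Mari, J. Eisert, Positive Wigner functions render classical simulation of quantum computation efficient, *Phys. Rev. Lett.* 109, 230503 (2012).
17. Senrui Chen et al., What resources are needed for optimal learning of bosonic Gaussian states?, arXiv:2603.18136.
18. A. Arulandu, Sitan Chen, Z. Chen, J. Li, E. Ma, Finding Gaussian structure in bosonic states, arXiv:2610.06810.
19. K. E. Cahill, R. J. Glauber, Density operators and quasiprobability distributions, *Phys. Rev.* 177, 1882 (1969).
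20. E. Lukacs, *Characteristic Functions*, 2nd ed., Griffin, 1970.
21. M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120, 955 (1998).
22. A. B. Tsybakov, *Introduction to Nonparametric Estimation*, Springer, 2009.
23. E. Arthurs, J. L. Kelly, On the simultaneous measurement of a pair of conjugate observables, *Bell Syst. Tech. J.* 44, 725 (1965).
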